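\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{define}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}

\begin{document}

\begin{center}
{\LARGE\bf Coxeter decompositions of simplices\\[4pt] in arbitrary Coxeter groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank $n$. Its Tits cone is tiled by simplicial cones, called chambers.

\begin{define}
A {\bf simplex} for $W$ is a simplicial cone which is a union of finitely many chambers. This tiling is its {\bf Coxeter decomposition}. A {\bf Coxeter simplex} is a simplex which is a fundamental chamber of a reflection subgroup of $W$.
\end{define}

\begin{define}
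A dihedral angle of a simplex is {\bf fundamental} if no mirror through its ridge meets the interior of the simplex. If there is such a mirror, it cuts the simplex into two simplices; the inverse operation is {\bf gluing}. A decomposition with more than one chamber is of the {\bf first type} if it is obtained from chambers by repeated gluing, of the {\bf second type} if all its dihedral angles are fundamental, and of the {\bf third type} otherwise.
\end{define}

When the chamber is a hyperbolic simplex of finite volume, these decompositions were classified by Felikson: in~\cite{F4} for dimensions at least four, and in~\cite{F3}, \cite{F2} for dimensions three and two. The three types come from~\cite{F4}. Related subgroups and root subsystems were studied in~\cite{JKRT2} and~\cite{Tu}, and the affine case was settled in~\cite{FT1}.

For a general infinite irreducible $W$, Felikson and Tumarkin~\cite{FT2} proved that a reflection subgroup of finite index has rank at least $n$, and gave necessary conditions for equality. The subgroups of rank exactly $n$ are those of the Coxeter simplices. Recently Cohen and Vishne~\cite{CV} constructed finite index reflection subgroups for diagrams which are line graphs of trees.

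In this paper we drop the assumption that the chamber is a hyperbolic simplex. For every infinite irreducible non-affine $W$ we obtain the following.
\begin{itemize}
\item The maximal reflection subgroups of finite index and rank $n$ are exactly those of Tables 1 and 2 (Theorem~\ref{max}). Iterating this list gives all subgroups of rank $n$, which settles the equality case of~\cite{FT2}. For $n\ge4$ the index is at most $n!$, and this bound is sharp.
\item The decompositions of the second type form four infinite series, with $n+1$, $3n$, $2n$ and $4n-4$ chambers, and five exceptional cases, with $24$, $272$, $527$, $544$ and $1056$ chambers (Theorem~\ref{second}). In particular they occur in every rank $n\ge3$, whereas~\cite{F4} has four of them.
\item Every simplex is glued from copies of a uniquely determined simplex, which is either the chamber or of the second type (Theorem~\ref{third}).
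\end{itemize}
The non-Coxeter simplices of the first type are not tabulated here. For each $W$ they are produced by the gluing algorithm of~\cite{F4}, which we show to terminate.

Several of the examples are known, and the main point is that the lists are complete. Table 1 is an instance of the semidirect product construction of~\cite{Gal}, \cite{BD}. Series (b) of Table 2 is the case of~\cite{CV} in which the tree has a single branch point, of degree three. From the hyperbolic classification we use only Proposition~\ref{known}.

\subsection*{Basic definitions}

We identify subsets of $S$ with subdiagrams of the Coxeter diagram. A connected diagram is {\bf indefinite} if it is neither spherical nor affine. A {\bf tail} at a node $x$ is a path $x,u_1,\dots,u_\ell$ ($\ell\ge0$) of simple edges, with no other edges at the $u_i$. We write $T_{p,q,r}$ for the tree with one branch node and arms of $p-1$, $q-1$, $r-1$ nodes.

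Let $V$ have a basis $\alpha_s$, $s\in S$, with $(\alpha_s,\alpha_s)=2$ and $(\alpha_s,\alpha_t)=-a_{st}$, where $a_{st}=2\cos(\pi/m_{st})$. Let $\omega_s$ be the dual basis of $V^*$. Then $s\omega_s=-\omega_s+\sum_{t\ne s}a_{st}\omega_t$.

\medskip\noindent{\bf Notation.}

\noindent
$F$ is the fundamental chamber, spanned by the $\omega_s$, and $X=WF$ is the Tits cone;\\
$W_T$ and $\Phi_T$ are the group and the root system of $T\subset S$;\\
$N=N(P)$ is the number of chambers of a simplex $P$, which is {\bf non-trivial} if $N>1$;\\
$W_P$ and $\Sigma(P)$ are the group and the diagram of a Coxeter simplex $P$.

\medskip
The {\bf walls} of $P$ are the roots which are non-negative on $P$ and vanish on a facet. By~\cite{Dy}, a simplex is a Coxeter simplex if the product of any two walls is $-2\cos(\pi/j)$ with $j\in\{2,3,\dots,\infty\}$.

For a chamber $wF\subset P$ we call $w\omega_s$ an {\bf $s$-point} of $P$, and the opposite facet of $wF$ an {\bf $s$-panel}. The points $w\omega_s$ and $ws\omega_s$ are {\bf adjacent}. The {\bf support} of $P$ is the set of types of its interior panels. A {\bf vertex} of $P$ is an $s$-point spanning an extreme ray, and its {\bf height} is the value of the opposite wall at it. A {\bf corner} is a vertex lying in only one chamber of $P$.

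\section{Properties of Coxeter decompositions\\ of simplices}

\subsection{Faces}

\begin{lemma}\label{cone}
Let $P\supset F$ be a convex cone bounded by finitely many mirrors.

{\rm(a)} If $P$ contains finitely many chambers, then it is their union.

{\rm(b)} If $P$ is spanned by finitely many points of $X$, then it contains finitely many chambers.

{\rm(c)} If $S$ is connected and non-spherical and $P\subset X$, then the walls of $P$ span $V$.
\end{lemma}

\begin{proof}
(a) The union of these chambers is the convex cone $P\cap X$. Each of its facets contains a panel between a chamber inside $P$ and a chamber outside $P$, so it lies in a facet of $P$. Hence $P\cap X=P$.

(b) A mirror meeting the interior of $P$ strictly separates two of the spanning points. Only finitely many mirrors strictly separate two points of $X$.

(c) Proper parabolic subgroups have infinite index~\cite[Prop.~4.2]{De}, so $X$ contains no line.
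\end{proof}

Thus for connected non-spherical $S$ the Coxeter simplices correspond to the reflection subgroups of finite index and rank $n$. If $S$ is indefinite, then finite index subgroups of $W$ are directly indecomposable~\cite{Pa}. In that case $\Sigma(P)$ is again indefinite, and by (c) every reflection subgroup between $W_P$ and $W$ has rank $n$.

Let $F\subset P$ and $T\subset S$. The walls of $P$ lying in $\Phi_T$ cut out those chambers $wF\subset P$ for which $w\in W_T$. We regard them as chambers of $W_T$, and call their union the {\bf $T$-piece} of $P$ at $F$. Pieces at other chambers are defined by translation. The next lemma extends the Subdiagram property of~\cite{F4}.

\begin{lemma}\label{sub}
Let $P$ be a simplex.

{\rm(a)} If $T$ is connected and non-spherical, then each $T$-piece is a simplex for $W_T$. If moreover $T=S\sm u$, then every $u$-point of $P$ is a vertex, and $N(P)$ is the sum of the numbers $N$ of the pieces at these vertices.

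{\rm(b)} If $P$ is a Coxeter simplex and $\Sigma(P)$ has a connected non-spherical subdiagram with $k$ nodes, then so has $S$.

{\rm(c)} The product of two walls is at least $-2$. Equality is possible only if $S$ has a label $\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cone}, the walls of the piece span the span of $\Phi_T$. They are linearly independent, which gives (a). Any $k$ walls cut out a face of $P$, and this face contains a face of a chamber of the same dimension. So they lie in some $w\Phi_T$ with $|T|=k$ and have the same span. This gives (b) and (c).
\end{proof}

In view of (c), we call a number {\bf large} if it exceeds $2$, or if it equals $2$ and $S$ has no label $\infty$.

\subsection{Extensions}

\begin{lemma}\label{ext}
Let $S$ be connected, and let $T=S\sm u$ be connected and non-spherical. Let $P\supset F$ be a simplex with an interior $u$-panel, and let $Q$ be its $T$-piece at $F$.

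{\rm(a)} The node $u$ has exactly one neighbour $t$.

{\rm(b)} If $\omega_t$ is not a vertex of $Q$, then $\alpha_u$ is a wall of $P$.

{\rm(c)} If $\alpha_u$ is a wall of $P$, then $m_{tu}=3$ and $Q$ is non-trivial. Moreover, every $t$-point of $Q$ other than $\omega_t$ is a vertex of $Q$ adjacent to $\omega_t$.
\end{lemma}

\begin{proof}
Let $wF,wuF\subset P$. By Lemma~\ref{sub}, the points $w\omega_u$ and $wu\omega_u$ are vertices of $P$. Hence
$$2w\omega_u+wu\omega_u=w\Bigl(\omega_u+\sum_{t\ne u}a_{ut}\omega_t\Bigr)$$
lies on $n-2$ independent mirrors. So only one $a_{ut}$ is non-zero, which proves (a). Denote it by $a$.

Suppose that a chamber $wF$ of $Q$, where $w\in W_T$, has an interior $u$-panel. Then $v=wu\omega_u=a\,w\omega_t-\omega_u$ is a vertex of $P$ other than $\omega_u$. All walls of $Q$ but one vanish at $v$, so $w\omega_t$ is a vertex of $Q$. This proves (b).

Let $\alpha_u$ be a wall; the other walls of $P$ are those of $Q$. Then the $u$-panel of a chamber $wF$ of $Q$ is interior exactly when $w\alpha_u\ne\alpha_u$, that is, when $w\omega_t\ne\omega_t$. Such a chamber exists, since otherwise $Q$ would contain all chambers of $P$. For each such chamber we have $\alpha_u(v)=0$, so $a\,\alpha_u(w\omega_t)=1$.

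Apply to $\omega_t$ a reduced word for the shortest element of $wW_{T\sm t}$. The value of $\alpha_u$ changes only at the letters $t$. It grows each time, and the first time it grows by $a$. Hence $1\ge a^2$. So $a=1$ and $t$ occurs only once, which means that $w\omega_t$ is adjacent to $\omega_t$.
\end{proof}

In the situation of (c) we call $P$ the {\bf extension} of $Q$ at the point $y=\omega_t$. It is determined by the pair $(Q,y)$.

\begin{lemma}\label{mark}
Let $P$ be the extension of $Q$ at a $t$-point $y$.

{\rm(a)} For each wall $\beta$ of $Q$, the new wall has product $-\beta(y)$ with $\beta$. In particular $\beta(y)$ is not large.

{\rm(b)} If $Q$ has a corner $g\omega_t$ of large height, lying in the chamber $gF$, then $y=gt\omega_t$.
\end{lemma}

\begin{proof}
Part (a) holds because $(\alpha_u,\beta)=-\beta(\omega_t)$ for $\beta\in\Phi_T$. In (b), the corner differs from $y$ by (a), so it is adjacent to $y$. Thus $y\in gW_{T\sm t}\,t\omega_t$. The roots $g\alpha_v$, $v\in T\sm t$, are walls of $Q$, and $gt\omega_t$ is the only point of this orbit where they are all non-negative.
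\end{proof}

The following converse will provide the infinite series.

\begin{lemma}\label{neck}
Let $S=T\cup u$, where $u$ is joined only to $t$, by a simple edge. Let $Q\supset F$ be a simplex for $W_T$. Suppose that its $t$-points other than $\omega_t$ are corners, lying in the chambers $g_1F,\dots,g_qF$. Then $\alpha_u$ and the walls of $Q$ bound a simplex, which consists of the chambers of $Q$ and $g_1uF,\dots,g_quF$.
\end{lemma}

\begin{proof}
The chamber $g_jtF$ lies in $Q$. Its $t$-point is $\omega_t$, since otherwise $Q$ would consist of $g_jF$ and $g_jtF$ only. Hence $g_ju\alpha_t=g_jt\alpha_u=\alpha_u$. For $v\in T\sm t$ the root $g_ju\alpha_v=g_j\alpha_v$ is a wall of $Q$. The $u$-panels of the chambers of $Q$ other than the $g_jF$ lie on $\alpha_u$.

So each panel of a listed chamber either lies on one of the given walls or is shared with another listed chamber, and not both. Now apply Lemma~\ref{cone}(a).
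\end{proof}

\subsection{Balanced simplices}

A {\bf class} is a connected component of the graph formed by $S$ and the edges with odd labels. Classes correspond to conjugacy classes of reflections. For a union of classes $I$ there is a retraction $\pi_I:W\to W_I$ killing $S\sm I$. A reflection, or its root, is {\bf of type $I$} if the reflection is conjugate to an element of $I$.

\begin{define}
A Coxeter simplex $P$ is {\bf balanced} if $\pi_I(W_P)=W_I$ for every union of classes $I\ne S$.
\end{define}

If $S$ is a single class, every Coxeter simplex is balanced. If $P$ is balanced and $W_P\subset W_{P'}$, then $P'$ is balanced.

\begin{lemma}\label{supp}
Let $P\supset F$ be a non-trivial Coxeter simplex with support $I\ne S$. Then $I$ is a union of classes, and $W_P=\pi_I^{-1}(H)$ for a proper reflection subgroup $H\subset W_I$. In particular, $P$ is not balanced.
\end{lemma}

\begin{proof}
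The chambers of $P$ are $wF$, $w\in D$, for some $D\subset W_I$. All the roots $w\alpha_u$ with $w\in D$, $u\notin I$ are walls. Let $b\in I$ be joined to $u$, and choose $w,wb\in D$. The walls $w\alpha_u$ and $wb\alpha_u$ have product $-2\cos(2\pi/m_{bu})$, so $m_{bu}$ is even or infinite. Since $W=W_PD$, every conjugate of $u$ lies in $W_P$. These conjugates generate $\ker\pi_I$.
\end{proof}

\begin{lemma}\label{bal}
Let $S$ be connected and let $P$ be a non-trivial balanced Coxeter simplex.

{\rm(a)} For every union of classes $I$, exactly $|I|$ walls of $P$ have type $I$. If $I\ne S$, they form a simple system of a conjugate of $W_I$.

{\rm(b)} If $T=S\sm u$ is connected and non-spherical, then, up to the action of $W$, the simplex $P$ is an extension of a non-trivial balanced Coxeter simplex for $W_T$.
\end{lemma}

\begin{proof}
(a) We may assume that there are several classes. For a class $C$, the group $W_C$ cannot be generated by fewer than $|C|$ reflections. So at least $|C|$ walls have type $C$, and equality holds since there are $n$ walls in all.

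The walls of type $I$ cut out a face whose stabilizer in $W$ is $wW_Kw^{-1}$, with $|K|=|I|$. This stabilizer maps onto $W_I$, so $K=I$ and $\pi_I$ is injective on it. Hence it is generated by the reflections in these walls.

(b) By Lemma~\ref{supp}, $P$ has an interior $u$-panel. By (a), $W_P$ contains a conjugate $wuw^{-1}$, and we may take $wF\subset P$. So we may assume that $F\subset P$ and that $\alpha_u$ is a wall. By Lemma~\ref{ext}, $P$ is an extension of a non-trivial $Q$.

Since $u$ is a leaf, the classes of $T$ are the intersections of $T$ with the classes of $S$. Let $I\ne T$ be a union of them. By (a), the $|I|$ walls of $Q$ of type $I$ generate a parabolic subgroup of rank $|I|$. It lies in $W_T$ and all its reflections have type $I$, so it is conjugate to $W_I$ in $W_T$. Hence $Q$ is balanced.
\end{proof}

\section{Classification of the decompositions}

A minimal non-spherical diagram is either affine or the diagram of a compact hyperbolic simplex. We need the following known cases. Here $(p,q,r)$ denotes the triangle with angles $\pi/p$, $\pi/q$, $\pi/r$.

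\begin{prop}\label{known}
Let $P$ be a non-trivial Coxeter simplex for $W$.

{\rm(a)} (\cite{F2}; see also~\cite[Tables 1, 2]{Vi}.) Let $F$ be a compact hyperbolic triangle. Then $W_P$ lies in a triangle subgroup of index $2$ or $3$, or $F=(2,3,3p)$, $P=(3,p,3p)$, $N=4$, or $F=(2,3,7)$, $P=(7,7,7)$, $N=24$. The last two decompositions exist and are unique.

{\rm(b)} (\cite{F3}, \cite{F4}.) If $F$ is a compact hyperbolic simplex of dimension $3$ or $4$, then $N=2$.

{\rm(c)} (\cite{F4}.) If $S=T_{2,3,7}$ or $T_{2,4,5}$, then $P$ is unique up to the action of $W$, and $N=527$ or $272$ respectively.
\end{prop}

\subsection{Unbalanced Coxeter simplices}

\begin{prop}\label{unbal}
Let $S$ be indefinite. The unbalanced Coxeter simplices $P$ for which $W_P$ is a maximal reflection subgroup are, up to the action of $W$, exactly those of Table 1.
\end{prop}

\begin{proof}
Let $P\supset F$ be such a simplex. By maximality $W_P\supset\ker\pi_J$ for some $J\ne S$, so the support $I$ of $P$ is not $S$. By Lemma~\ref{supp}, $W_P=\pi_I^{-1}(H)$, where $H$ is a maximal reflection subgroup of $W_I$. Since $I$ is the support, $H$ contains no full conjugacy class of reflections of $W_I$. A reflection subgroup of a direct product is a direct product, so $I$ is connected.

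The walls of $P$ are the walls of $H$ and the roots $w\alpha_u$, where $u\notin I$ and $wF\subset P$. Each $u\notin I$ contributes at least one wall, and at least two if it is joined to $I$. Hence $H$ has rank less than $|I|$. By Lemma~\ref{cone}(c), $W_I$ is finite. So $H$ lies in a proper parabolic subgroup, and by maximality we may assume that $H=W_{I\sm s}$.

Counting the walls again, we see that exactly one node $u$ is joined to $I$, and that it contributes exactly two walls. These walls correspond to the $H$-orbits on $W_I\alpha_u$. Thus, if $B\subset I$ is the set of neighbours of $u$, then
$$\bigl|\,W_{I\sm s}\backslash W_I/W_{I\sm B}\,\bigr|=2.$$

If $I$ contained several classes, and $C$ were the class of $s$, then $\pi_C^{-1}(W_{C\sm s})$ would lie strictly between $W_P$ and $W$. So all edges of the tree $I$ have odd labels.

For $b\in B$ let $s=s_1,\dots,s_k=b$ be the path from $s$ to $b$. The element $s_1\cdots s_k$ has a unique reduced word, so it is the shortest element of its double coset. Therefore $B=\{b\}$. If some label in $I$ were at least $5$, we could add to the path a detour running once back and forth over that edge. The resulting word admits no braid moves, and it would give a third double coset. So $I$ is simply laced.

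Identify the weights of $W_I$ with vectors in the span of $\Phi_I$. The function $(\omega_s,w\omega_b)$ is constant on double cosets. It equals $(\omega_s,\omega_b)-1$ at $s_1\cdots s_k$, and is minimal at the longest element $w_0$. Hence $(\omega_s,\omega_b-w_0\omega_b)=1$. By the inverse Cartan matrices~\cite{Bo}, this holds exactly for the triples $(I,b,s)$ of Table 1.

Conversely, the usual coordinates for $A_k$ and $D_k$ show that for these triples there are two double cosets, and that $W_{I\sm s}$ is a maximal reflection subgroup of $W_I$. The walls of $P$ are then $\alpha_v$, $v\ne s$, and $\beta=s_1\cdots s_k\alpha_u$.
\end{proof}

\subsection{Balanced Coxeter simplices}

\subsubsection{The five series}

Each series starts from a Coxeter simplex $Q_0$, its {\bf seed}, for the base diagram $T_0$ of Table 2. For a corner of the seed of type $x$, lying in a chamber $gF$, the walls are $g\alpha_v$, $v\in T_0\sm x$, and $g\beta_0$.

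In series (a) the seed is $xF\cup F\cup zF$, with walls $x\alpha_z$ and $z\alpha_x$ and angle $3\pi/m$. In series (b)--(e) it is the alcove dilated $k$ times from the vertex $\omega_x$, where $\beta_0=\alpha_x+(k-1)\delta$. The seeds have the following data.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $T_0$ & $N(Q_0)$ & types of the corners & height\\
\hline
(a) & $I_2(m)$ & 3 & $x,z$ & $4\cos^2(\pi/m)-1$\\
(b) & $\wt A_2$, $k=2$ & 4 & one of each type & 2\\
(c) & $\wt A_2$, $k=3$ & 9 & $x,x,x$ & 3\\
(d) & $\wt A_3$, $k=2$ & 8 & $x,x,z,z$ & 2\\
(e) & $\wt D_4$, $k=2$ & 16 & $x,x,x,x$ & 2\\
\hline
\end{tabular}
\end{center}
All these heights are large. If $t$ is the type of a corner, then exactly one $t$-point of the seed is not a corner; we call it {\bf central}. For (a)--(c) this is clear from a picture. In (d) the central point is the midpoint between the two corners of the other type. In (e) the $x$-points are the dominant vectors of the lattice $D_4$ with $p_1+p_2\le2$. These are the corners $0$, $(2,0,0,0)$, $(1,1,1,\pm1)$ and the central point $(1,1,0,0)$.

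Move the seed so that $F$ is one of its chambers without corners. Then $F$ contains all the central points.

\begin{lemma}\label{series}
Let $S$ be obtained from $T_0$ by attaching tails at the types of the corners.

{\rm(a)} The walls of the seed and the simple roots of the tails bound a balanced Coxeter simplex. Up to the action of $W$, it is the simplex of Table 2.

{\rm(b)} Any extension of this simplex belongs to the same series.
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{neck} once for each node of each tail. We obtain a simplex $Q$. It consists of the chambers of the seed and the chambers $gu_1\cdots u_iF$, $1\le i\le\ell$. Here $gF$ runs over the chambers of the seed containing a corner, and $u_1,\dots,u_\ell$ is the tail at the type $x$ of that corner. This gives the values of $N$ in Table 2. The last chamber $gu_1\cdots u_\ell F$ contains a corner of $Q$, and moving this chamber to $F$ gives the walls of Table 2.

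The central $x$-point is $gx\omega_x$. The wall $g\alpha_v$ takes the value $a_{xv}$ there. The wall $g\beta_0$ takes the value $1$ in series (a), and $k-2$ in the other series. Up to sign these are the products of $\alpha_{u_1}$ with the walls of the seed, so $Q$ is a Coxeter simplex.

There are several classes only in series (a). There $W_Q$ contains $xzx$, $zxz$ and the generators of the tails, so $Q$ is balanced.

(b) Consider an extension of $Q$ at a $t$-point $y$. Suppose first that $t\in T_0$ is not the type of a corner of the seed. This is possible only in (c), (d), (e), where the seed has at least three corners. The $t$-point of a chamber containing a corner lies inside an edge of the seed issuing from that corner. So at least two $t$-points are not vertices of $Q$, contrary to Lemma~\ref{ext}(c).

Hence $t=u_i$, $0\le i\le\ell$, for a tail $u_0=x,u_1,\dots,u_\ell$. The $t$-points of $Q$ are $\omega_t$ and the points $p_g=gu_1\cdots u_i\omega_t$. The value of $g\beta_0$ at $p_g$ is the height of the corner $g\omega_x$ in the seed, which is large. So $y=\omega_t$, and $p_g$ must be the vertex of $Q$ opposite to $g\beta_0$. That vertex has type $u_\ell$. Thus $i=\ell$, and the extension lengthens the tail by one node.
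\end{proof}

\subsubsection{Minimal non-spherical diagrams}

\begin{lemma}\label{core}
Let $T$ be a minimal non-spherical diagram other than $\wt E_7$, $\wt E_8$. Let $Q$ be a non-trivial balanced Coxeter simplex for $W_T$. Suppose that $Q$ has an extension $P$ which is a Coxeter simplex. Then $Q$ belongs to one of the series {\rm(a)--(e)}.
\end{lemma}

\begin{proof}
Let $S=T\cup u$, and let the extension be taken at a $t$-point $y$.

{\it Compact hyperbolic diagrams.} A simplex with $N\le3$ has at most two interior panels, so by Lemma~\ref{supp} it is not balanced. By Proposition~\ref{known}, either $Q$ is the member of series (a) with $n=3$, or $Q=(7,7,7)$. The vertices of the latter account for only three of its $24$ chambers, and no point lies in more than $14$ chambers. So at least two $t$-points are not vertices, and there is no extension.

{\it The diagram $\wt A_1$.} Since $Q$ is balanced, $N(Q)$ is odd. Only one of the $(N(Q)+1)/2$ $t$-points is a vertex. So $N(Q)=3$, and $Q$ is the seed (a) with $m=\infty$.

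{\it Other affine diagrams.} The diagram $\Sigma(Q)$ is connected and affine. We claim that $W_Q$ and $W_T$ have the same linear part. If $T$ is simply laced, this holds because the root systems $A_r$, $D_r$, $E_6$ have no proper irreducible subsystem of full rank~\cite{Dyn}. Otherwise, by Lemma~\ref{bal}(a), the classes of $\Sigma(Q)$ have the same diagrams as those of $T$. These diagrams determine the affine type, so $\Sigma(Q)\cong T$.

Hence every special vertex of $Q$ is a corner. Place one of them at $\omega_x$. The opposite wall has the same type as $\alpha_x$, and has non-positive products with the walls $\alpha_v$, $v\ne x$. So it is $\beta_0=\alpha_x+(k-1)\delta$ with $k\ge2$. Here $\delta=\sum n_v\alpha_v$ is the null vector with $n_x=1$, and all $n_v\ge1$. Thus $Q$ is the alcove dilated $k$ times.

The group $W_Q$ is generated by $W_{T\sm x}$ and the $k$-th powers of translations. Let $C$ be the class of $x$. The map $\pi_C$ sends the translations to a group of exponent $2$ for $\wt B_r$, $\wt C_r$, $\wt F_4$, and of exponent $3$ for $\wt G_2$. Since $Q$ is balanced, $k\ne2$ in the former cases and $k\ne3$ in the latter. For $\wt G_2$ and $k=2$ we get the member of series (a) with $m=6$, $n=3$, and we set this case aside.

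Suppose that $x\ne t$. Then $\omega_t$ lies inside an edge of $Q$ issuing from $\omega_x$, so $y=\omega_t$. By Lemma~\ref{mark}(a) we have $(k-1)n_t<2$. So $k=2$ and $T$ is simply laced. Then $Q$ has at least three special vertices, and at most two of them are ends of the edge through $y$. Therefore some special vertex always has type $t$, and we may take $x=t$.

The corner $\omega_x$ has height $k$, so $y=x\omega_x$ by Lemma~\ref{mark}(b). We have $\beta_0(y)=k-2$, whence $k\le3$. The diagram $\Sigma(P)$ is obtained from $T$ by adding a second copy of the node $x$, and the two copies are joined exactly when $k=3$.

If $k=3$, then $\Sigma(P)$ contains a triangle. By Lemma~\ref{sub}(b), $S$ has a non-spherical subdiagram with three nodes, which forces $|T|=3$. The case $\wt G_2$ has been excluded. For $\wt C_2$ the two special vertices of $Q$ have different types, and we saw that this forces $k=2$. So $Q$ is the seed (c).

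If $k=2$ and $T$ is $\wt A_r$ ($r\ge4$), $\wt D_r$ ($r\ge5$) or $\wt E_6$, then $\Sigma(P)$ contains $\wt A_3$, $\wt D_4$ or $\wt D_5$ respectively. But $S$ has no non-spherical subdiagram with that number of nodes. The remaining cases are the seeds (b), (d), (e).
\end{proof}

\subsubsection{The diagrams $T_{2,q,r}$}

\begin{lemma}\label{E}
The non-trivial Coxeter simplices for the indefinite diagrams $T_{2,q,r}$ are the four simplices {\rm(f)}, {\rm(g)} of Table 2.
\end{lemma}

\begin{proof}
Assume $q\le r$. Number the nodes of the longest path $1,\dots,n-1$, and let the remaining node $0$ be joined to $q$.

{\it Existence.} Write the root $\beta$ of Table 2 as $\sum c_j\alpha_j$. The cone bounded by $\beta$ and the $\alpha_j$, $j\ne s$, is spanned by $\omega_s$ and the points $p_j=2\omega_j-c_j\omega_s$, $j\ne s$. Applying repeatedly a simple reflection whose root is negative at the current point, we bring $p_j$ to a positive multiple of $\omega_{i(j)}$. The results are as follows.
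\begin{center}
\begin{tabular}{|c|c|ccccccccccc|}
\hline
 & $j$ &0&1&2&3&4&5&6&7&8&9&10\\
\hline
$T_{2,3,8}$ & $c_j$ &3&2&4&6&5&4&3&2&2&2&2\\
$s=10$ & $i(j)$ &10&10&9&8&6&1&6&8&9&10&\\
\hline
$T_{2,4,6}$ & $c_j$ &2&2&2&3&4&3&2&1&0&0&\\
$s=1$ & $i(j)$ &9&&1&1&8&1&1&1&8&9&\\
\hline
\end{tabular}
\end{center}
By Lemma~\ref{cone} both cones are simplices. In the first, $\beta$ is joined only to the node $7$. In the second, it is joined to $2$ and $8$. All the new edges are simple, so both are Coxeter simplices.

The pieces at $p_9$ are the simplices of Table 2 for $T_{2,3,7}$ and $T_{2,4,5}$. By Proposition~\ref{known}(c) these are the only non-trivial ones, and they have $527$ and $272$ chambers. For $T_{2,3,8}$, Lemma~\ref{sub}(a) applied to the vertices $\omega_{10},p_0,p_1,p_9$ gives $N=1+1+527+527=1056$. For $T_{2,4,6}$, the vertices $p_0,p_9$ give $N=272+272=544$.

{\it Uniqueness.} By Lemma~\ref{bal}(b) it suffices to examine the following extensions $P$ of the simplices $Q$ just found.

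For $T_{2,3,8}$ and $T_{2,3,9}$, the simplex $Q$ has a corner of type $t$ and height $2$. So $P$ is unique by Lemma~\ref{mark}(b). For $T_{2,3,9}$ the new wall is joined to the node $9$, and $\Sigma(P)$ contains $\wt E_7$. This contradicts Lemma~\ref{sub}(b).

For $T_{2,5,5}$ we extend the simplex for $T_{2,4,5}$ at $t=1$. Again Lemma~\ref{mark}(b) applies. The new wall is joined to the node $2$, and $\Sigma(P)$ contains $\wt D_6$. This contradicts Lemma~\ref{sub}(b).

For $T_{2,4,6}$ and $T_{2,4,7}$, all $t$-points of $Q$ are vertices. They are opposite to the nodes $0$, $8$ in the first case, and to $0$, $9$ in the second. The new wall is joined to one of these nodes, by a simple edge. If that node is a leaf of $\Sigma(Q)$, then $\Sigma(P)$ contains $\wt E_6$, which is impossible. Only the node $8$ in the first case remains, and it determines $P$.

Every other indefinite $T_{2,q,r}$ contains $T_{2,3,9}$, $T_{2,5,5}$ or $T_{2,4,7}$, and is excluded by Lemma~\ref{bal}(b).
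\end{proof}

\begin{prop}\label{balanced}
Let $S$ be indefinite. The non-trivial balanced Coxeter simplices are, up to the action of $W$, exactly those of Table 2.
\end{prop}

\begin{proof}
Let $P$ be such a simplex. Choose a minimal non-spherical $T\subset S$, different from $\wt E_7$ and $\wt E_8$ if possible. If $T=S$, then Proposition~\ref{known} and Lemma~\ref{supp} leave only (a) and (h).

Otherwise join $T$ to $S$ by a chain of connected subdiagrams, adding one node at a time. By Lemma~\ref{bal}(b), $P$ is obtained by successive extensions from a non-trivial balanced Coxeter simplex for $W_T$. If $T\ne\wt E_7,\wt E_8$, then Lemmas~\ref{core} and~\ref{series} show that $P$ belongs to one of the five series. In the remaining case $S$ is a simply laced tree containing no $\wt D_r$ and no $\wt E_6$. So $S=T_{2,q,r}$, and Lemma~\ref{E} applies.
\end{proof}

\begin{theorem}\label{max}
Let $W$ be an infinite irreducible non-affine Coxeter group of rank $n$. The maximal proper reflection subgroups of $W$ having finite index and rank $n$ are, up to conjugacy, exactly those of Tables 1 and 2. Every proper reflection subgroup of finite index and rank $n$ is reached by a finite chain of such inclusions.
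\end{theorem}

\begin{proof}
By Propositions~\ref{unbal} and~\ref{balanced}, we only need to check that the subgroups of Table 2 are maximal. A larger proper reflection subgroup would be balanced, so it would also appear in Table 2. A diagram appears twice only in rows (b) and (c), and neither of the indices $n+1$, $3n$ divides the other. The last assertion follows from the remarks after Lemma~\ref{cone}.
\end{proof}

\subsection{Decompositions of the second type}

\begin{theorem}\label{second}
Let $W$ be an infinite irreducible non-affine Coxeter group. The decompositions of the second type are, up to the action of $W$, exactly those in rows {\rm(b)--(h)} of Table 2.
\end{theorem}

\begin{proof}
In rows (b)--(g) the diagram $S$ is simply laced, so every angle $\pi/2$ or $\pi/3$ between mirrors is fundamental. The angles in (h) are fundamental too. The angle $3\pi/m$ in (a) is not. A simplex $P$ of the second type is a Coxeter simplex, so it remains to prove that $P$ is balanced. We use induction on $N$, for all $W$ at once.

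Suppose that $P$ is not balanced. Then $W_P$ lies in a subgroup $\pi_J^{-1}(H)\ne W$, and hence in a maximal unbalanced subgroup $W_R$. Here $R$ is a simplex of Table 1. The angle $2\pi/m$ between its walls $\alpha_u$ and $\beta$ is not fundamental, so $W_P\ne W_R$. Thus $P$ is a simplex of the second type for $W_R$, with fewer chambers. By induction it appears in rows (b)--(h). In particular, all edges of $\Sigma(R)$ have odd labels.

If $|I|>1$, then $\Sigma(R)$ contains the label $m$: on the edge $bu$ if $s\ne b$, and on an edge at $\beta$ if $s=b$. Hence $|I|=1$. Then the nodes $u$ and $\beta$ are twins: each other node is joined to both of them in the same way.

The diagrams (f)--(h) have no twins. In (b)--(e) some tail is non-empty. Its last node has no twin, and is the type of a corner of $P$ with respect to $W_R$. In the copy of $R$ at this corner, the walls $u$ and $\beta$ are walls of $P$. Their angle is not fundamental for $W$, a contradiction.
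\end{proof}

Each of the diagrams (b)--(h) has a spherical subdiagram with $n-1$ nodes, so its form has signature $(n-1,1)$. Thus these are decompositions of hyperbolic simplices, whose vertices are allowed to lie beyond the absolute.

\subsection{Decompositions of the first and third types}

The first part of the next proof adapts the superposition argument of~\cite{F4}.

\begin{theorem}\label{third}
Let $W$ be an infinite irreducible non-affine Coxeter group. For every simplex $P$ there is a unique subgroup $G$ with the following properties:
\begin{itemize}
\item $G=W$, or $G$ is conjugate to a subgroup in rows {\rm(b)--(h)} of Table 2;
\item $P$ is obtained from chambers of $G$ by repeated gluing.
\end{itemize}
In particular, a decomposition of the third type is a superposition of decompositions of the first and second types. Up to the action of $W$ there are finitely many simplices.
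\end{theorem}

\begin{proof}
Cut $P$ along mirrors through ridges as long as possible. Let $Q$ be one of the resulting simplices, and put $G=W_Q$. All angles of $Q$ are fundamental, so $G$ has the first property by Theorem~\ref{second}.

Suppose that a simplex is bounded by mirrors of $G$. Each of its ridges contains a ridge of a copy of $Q$. So every mirror of $W$ through such a ridge is a mirror of $G$.

Undo the cuts leading to $Q$. Each time the only new facet passes through an old ridge, so $P$ is bounded by mirrors of $G$. It follows in turn that every cut, in any cutting process applied to $P$, is along a mirror of $G$. Hence $W_{Q'}\subset G$ for every final simplex $Q'$ of any such process. By symmetry $W_{Q'}=G$. This proves existence and uniqueness.

For finiteness it suffices to bound $N(P)$. If some $S\sm u$ is indefinite, use Lemma~\ref{sub}(a) and induction on $n$. Otherwise every proper subdiagram is spherical or connected affine. Then $F$ and $P$ are hyperbolic simplices of finite volume, and such volumes are bounded in each dimension.
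\end{proof}

\begin{corollary}
Let $W$ be an infinite irreducible non-affine Coxeter group of rank $n\ge4$. A reflection subgroup of finite index and rank $n$ has index at most $n!$. The bound is attained for every $n$.
\end{corollary}

\begin{proof}
For the path with labels $3,\dots,3,6$, the kernel of the retraction onto the symmetric group $S_n$ has rank $n$ and index $n!$.

If $F$ is a hyperbolic simplex of finite volume, the bound follows from the table of volumes in~\cite{JKRT1}. Otherwise some $T=S\sm u$ is indefinite, and $N(P)$ is a sum over at most $n$ pieces. For $n\ge5$ we conclude by induction.

Let $n=4$. By Theorem~\ref{max}, a piece has at most $6$ chambers, unless it is $(7,7,7)$ tiled by $24$ copies of $(2,3,7)$, or $(4,8,8)$ tiled by $12$ copies of $(2,3,8)$. So we may assume that one of these two occurs, and that there are several pieces. By Lemma~\ref{ext}, at most one $t$-point of a piece is not a vertex, and if there is such a point then $m_{tu}=3$. This excludes $(7,7,7)$. For $(4,8,8)$ it forces $S$ to be the path with labels $3,3,8$. For this diagram the chains of Theorem~\ref{max} end at the indices $2$, $16$ and $24$.
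\end{proof}

\section{Tables}

Each subgroup below is generated by $S\sm s$ and the reflection in one further root $\beta$. Its diagram is read off from the products $(\beta,\alpha_v)$, and $N$ is its index. Only indefinite diagrams $S$ are considered.

\subsection*{Table 1: unbalanced subgroups}

The diagram $S$ has an edge $bu$ whose label $m$ is even or infinite. Removing this edge disconnects $S$, and $I$ is the component containing $b$. The other component is arbitrary. The subgroup is $\pi_I^{-1}(W_{I\sm s})$, and
$$\beta=\alpha_u+2\cos(\pi/m)\sum\alpha_v,$$
where the sum is over the nodes of the path from $s$ to $b$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$I$ & $b$ & $s$ & $N$\\
\hline
$A_k$, $k\ge1$ & any node & an end & $k+1$\\
$A_k$, $k\ge1$ & an end & the $j$-th node & $\binom{k+1}{j}$\\
$D_k$, $k\ge4$ & end of a short arm & end of the long arm & $2k$\\
$D_k$, $k\ge4$ & end of the long arm & end of a short arm & $2^{k-1}$\\
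\hline
\end{tabular}
\end{center}

For $D_4$, the nodes $b$ and $s$ are any two distinct leaves. Two entries give conjugate subgroups exactly when they have the same $I$ and the groups $W_{I\sm s}$ are conjugate in $W_I$.

\subsection*{Table 2: balanced subgroups}

In rows (a)--(g) the diagram $S$ is a base diagram with tails, of arbitrary lengths unless stated otherwise. In rows (b)--(g), $x$ is a special node of the affine base, and $\delta$ is its null vector, with coefficient $1$ at $x$. If $x=u_0,u_1,\dots,u_\ell$ is the tail at $x$, then $s=u_\ell$ and $\beta=u_\ell\cdots u_1\beta_0$. Each row gives one conjugacy class for each diagram.

\begin{center}
\small
\begin{tabular}{|c|l|l|c|c|}
\hline
 & Base & Tails & $\beta_0$ & $N$\\
\hline
(a) & edge $xz$ with label & at $x$ and $z$ & $xz\alpha_x$ & $n+1$\\
 & $m=6,9,12,\dots,\infty$ & & & \\
(b) & $\wt A_2$ & at all three nodes & $\alpha_x+\delta$ & $n+1$\\
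(c) & $\wt A_2$ & at $x$ & $\alpha_x+2\delta$ & $3n$\\
(d) & $\wt A_3$ & at $x$ and the opposite node $z$ & $\alpha_x+\delta$ & $2n$\\
(e) & $\wt D_4$ & at $x$ & $\alpha_x+\delta$ & $4n-4$\\
\hline
(f) & $\wt E_8$ & at $x$, of length $1$ ($S=T_{2,3,7}$) & $\alpha_x+\delta$ & $527$\\
 & & at $x$, of length $2$ ($S=T_{2,3,8}$) & $\alpha_x+\delta$ & $1056$\\
(g) & $\wt E_7$, with special & at $z$, of length $1$ ($S=T_{2,4,5}$) & $\alpha_x+\delta$ & $272$\\
 & nodes $x$ and $z$ & at $z$, of length $2$ ($S=T_{2,4,6}$) & $\alpha_x+\delta$ & $544$\\
\hline
(h) & \multicolumn{3}{l|}{$F$ is the triangle $(2,3,7)$, and $P$ is the triangle $(7,7,7)$} & $24$\\
\hline
\end{tabular}
\end{center}

The four decompositions of the second type in~\cite{F4} are (d) with $n=5$, (e) with $n=6$, and the first lines of (f) and (g). The two in~\cite{F3} are (b) and (c) with $n=4$.

\end{document}
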